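# Pendulum dynamics of a vortex molecule in a channel from the coupled Gross-Pitaevskii equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two vortices in coherently coupled condensates can bind into a molecule. A point-vortex ansatz and simulations indicate that such a molecule swings like a rotational pendulum between parallel walls. We derive this motion rigorously from the coupled Gross-Pitaevskii equations with hard walls, for a centered molecule and nearly equal interaction constants $g_{12}\approx g$. The pendulum equation has no fitted input, its errors are bounded, and motion below the separatrix stays trapped for all time. The frequency scales as $|g-g_{12}|^{1/2}$, and the stable axis turns by $90^\circ$ at $g_{12}=g$, which existing image models miss. For the complementary regime of weak linear coupling we obtain the wall energy by asymptotic matching, for any position in the channel and any ratio of channel width to Josephson length. The two earlier image models are its limiting cases.

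## I. Introduction

A linear coupling between two superfluids locks their relative phase. A vortex in one component is then tied to a vortex in the other by a domain wall [1], and the pair forms a vortex molecule [2]. Its precession in isotropic traps has been described by force-balance and variational models [3, 4].

Choudhury and Brand studied the molecule in a hard-wall channel [5]. They added a numerically fitted interaction to the image energies of two independent vortices. For a centered molecule with $g_{12}>0$, this model has two energy minima and two saddles near the equilibrium size, and a separatrix divides pendulum-like rocking from rotation. Simulations of the Gross-Pitaevskii equations (GPE) agreed qualitatively. The same authors later improved the boundary term in a disk by spreading the vorticity along a thin domain wall [6]. Both boundary terms are postulated. We know of no derivation of the pendulum motion from the GPE.

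Here we give one. For $g_{12}$ close to $g$ we prove a pendulum equation for solutions of the full GPE, together with the fixed-point structure and permanent trapping. The vortex cores need not be small. For weak linear coupling we then replace the postulated boundary terms by a systematic expansion, which also covers off-center molecules. This second result is an asymptotic derivation rather than a theorem.

Several ingredients come from earlier work. At $g_{12}=g$ a molecule is a filled vortex in a rotated spin basis [2], and such rotations generate exact time-periodic vortex pairs [7]. Our convexity argument is of the kind used for Ginzburg-Landau minimizers in Refs. [8]. Scalar vortices in a strip have been characterized as minimizers in an odd symmetry class [9]. The collective coordinates follow the modulation method of Refs. [10], and the outcome resembles the pendulum picture of a bosonic Josephson junction [11].

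Section II constructs the molecule, Sec. III proves the pendulum equation, and Sec. IV describes the resulting motion. Section V treats weak coupling and Sec. VI concludes. Appendix A establishes the properties of the molecular profile.

## II. Mean-field formulation

The order parameters obey

$$
i\hbar\partial_t\psi_j=\Big(-\frac{\hbar^2\nabla^2}{2m}-\mu+g|\psi_j|^2+g_{12}|\psi_{3-j}|^2\Big)\psi_j-\nu\psi_{3-j},\qquad j=1,2, \tag{1}
$$

with $\nu>0$. The bulk density per component is $n_0=(\mu+\nu)/(g+g_{12})$. The healing and Josephson lengths are $\xi=\hbar/\sqrt{m(\mu+\nu)}$ and $\xi_J=\hbar/\sqrt{4m\nu}$.

The fields vanish at $y=\pm D/2$ and satisfy $\psi_j(x+2L,y)=-\psi_j(x,y)$. For $L=D$ this is the geometry simulated in Ref. [5]. We call a state *centered* if $\psi_2(\mathbf r)=-\psi_1(-\mathbf r)$. Equation (1) preserves this property.

### A. Symmetric and antisymmetric components

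Except in Sec. V, we set $\hbar=1$ and measure energy, length and density in units of $\mu+\nu$, $\xi/\sqrt2$ and $2n_0$. Define

$$
\psi_\pm=\frac{\psi_1\pm\psi_2}{\sqrt2},\quad n=|\psi_+|^2+|\psi_-|^2,\quad s=2\,\mathrm{Re}(\psi_-^*\psi_+),\quad \epsilon=\frac{g-g_{12}}{g+g_{12}}.
$$

With $\mu_+=1$ and $\mu_-=1-2\nu$, the GPE and its free energy become

$$
i\partial_t\psi_\pm=(-\nabla^2+n-\mu_\pm)\psi_\pm+\epsilon s\psi_\mp, \tag{2}
$$

$$
W=W_0+\frac\epsilon2\int s^2,\qquad W_0=\int\Big[\sum_\pm\big(|\nabla\psi_\pm|^2-\mu_\pm|\psi_\pm|^2\big)+\frac{n^2}{2}\Big]. \tag{3}
$$

In a centered state $\psi_+$ is odd and $\psi_-$ is even under $\mathbf r\to-\mathbf r$.

We write $\Psi=(\psi_+,\psi_-)$, $N_\pm=\int|\psi_\pm|^2$ and $\langle F,G\rangle=\mathrm{Re}\int F^*\cdot G$. The symbol $\|\cdot\|$ denotes the $H^1$ norm. By a solution we mean the usual finite-energy solution [12], which is continuous in $H^1$ and conserves $W$ and $N=N_++N_-$.

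### B. Vortex molecule at equal interactions

We first minimize $W_0$ over states $\Phi=(u+iv,\,w)$. Here $u,v,w$ are real and have parities (odd, even), (even, odd) and (even, even) in $(x,y)$.

Each parity class defines a boundary problem on the quarter cell $0<x<L$, $0<y<D/2$. Functions odd in $x$ vanish at $x=0$, those even in $x$ vanish at $x=L$, and those odd in $y$ vanish at $y=0$. A minimizer exists by compactness. Taking absolute values makes $u,v,w\ge0$ on the quarter cell.

Put $\rho=u^2+v^2+w^2$ and $H=-\nabla^2+\rho$. Then $Hu=\mu_+u$, $Hv=\mu_+v$ and $Hw=\mu_-w$. A member of the triple that is not identically zero is positive on the quarter cell, so it is the nondegenerate ground state of $H$ in its class. If a member vanishes, the second variation shows that $H$ is at least the corresponding $\mu_\pm$ in that class. The remaining (odd, odd) class lies strictly above the (odd, even) class, because it has one more Dirichlet side. Hence

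$$
Q_\pm[F]\equiv\langle F,(H-\mu_\pm)F\rangle\ge0 \tag{4}
$$

for inversion-odd ($+$) and inversion-even ($-$) functions $F$.

Since $W_0[\Phi]=-\frac12\int\rho^2$, every centered state satisfies the identity

$$
W_0[\Psi]-W_0[\Phi]=Q_+[\psi_+]+Q_-[\psi_-]+\frac12\int(n-\rho)^2. \tag{5}
$$

Thus $\Phi$ minimizes $W_0$ among all centered states.

The nonnegative triple is also unique, for every $\nu\ge0$. By Eq. (5), another minimizing triple has the same $\rho$ and consists of multiples of the three class ground states of $H$. Their squares are linearly independent: only the third is nonzero at the origin, and of the other two only the first is nonzero on the $x$ axis. Uniqueness and compactness imply that the triple depends continuously on $L$, $D$ and $\nu$.

We call $(L,D,\nu)$ *admissible* if none of $u,v,w$ vanishes identically. Because $W_0$ is invariant under separate phase rotations of $\psi_\pm$, there is then a torus of minimizers

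$$
\mathcal T=\{e^{i\Theta}\Phi\},\qquad \Theta=\mathrm{diag}(\theta_+,\theta_-).
$$

In the original components these states are

$$
\psi_{1,2}=\frac{e^{i\theta_+}}{\sqrt2}\big(u+iv\pm we^{i\alpha}\big),\qquad \alpha=\theta_--\theta_+. \tag{6}
$$

Their vortices lie where $(u,v)=\mp w(\cos\alpha,\sin\alpha)$. The anisotropy of the channel will enter through

$$
\Gamma=\int w^2(u^2-v^2). \tag{7}
$$

The following facts are proved in Appendix A. They identify $\alpha$ as the orientation of the molecule and show that $\Gamma\ne0$ apart from exceptional parameters.

**Proposition.**

(a) There is a universal $\nu_*>0$ such that, for each $0<\nu<\nu_*$, all sufficiently large $L,D$ are admissible. There is also an $r_0(\nu)>0$ with the following property. In any fixed centered disk of radius greater than $r_0$, each component in Eq. (6) has exactly one vortex once $L,D$ are large. As $L,D\to\infty$, their positions tend to $\mp r_0(\cos\alpha,\sin\alpha)$.

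(b) For fixed $L,D$, the zeros of $\Gamma$ are isolated in the set of admissible $\nu$.

(c) On a nonempty open set of admissible parameters, $\Gamma>0$ and both components contain a vortex for every $\alpha$.

## III. Pendulum model

We now fix admissible parameters and work with centered fields.

### A. Collective coordinates

Linearizing Eq. (2) about $\Phi$ at $\epsilon=0$ gives a symmetric operator $\mathcal L$ with

$$
\langle\eta,\mathcal L\eta\rangle=Q_+[\eta_+]+Q_-[\eta_-]+2\int(\mathrm{Re}\,\Phi^*\cdot\eta)^2. \tag{8}
$$

By Eq. (4), a zero mode has the form $\eta=(c_1u+c_2v,\,c_3w)$ and obeys

$$
u^2\,\mathrm{Re}\,c_1+v^2\,\mathrm{Im}\,c_2+w^2\,\mathrm{Re}\,c_3+uv\,(\mathrm{Im}\,c_1+\mathrm{Re}\,c_2)=0.
$$

The three squares are independent and $uv$ has a different parity, so all four coefficients vanish. The kernel is therefore spanned by $i\Phi_+$ and $i\Phi_-$, where $\Phi_+=(u+iv,0)$ and $\Phi_-=(0,w)$. The rest of the spectrum is discrete and positive.

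In particular, $\mathcal L$ is invertible on real triples with the prescribed parities. The implicit function theorem then makes $\Phi$ analytic in $\mu_\pm$, regarded as independent parameters. The derivatives $Z_a=\partial\Phi/\partial\mu_a$, with $a=\pm$, satisfy $\mathcal LZ_a=\Phi_a$. Since $\Phi_\pm$ are independent, the susceptibility matrix

$$
\chi_{ab}=\frac{\partial N_a}{\partial\mu_b}=2\langle\Phi_a,Z_b\rangle=2\langle Z_a,\mathcal LZ_b\rangle \tag{9}
$$

is positive definite.

A state near $\mathcal T$ has a unique decomposition with small $\eta$,

$$
\Psi=e^{i\Theta}(\Phi+\eta),\qquad \langle iZ_\pm,\eta\rangle=0. \tag{10}
$$

Indeed, the Jacobian of the two constraints with respect to $\theta_\pm$ is $-\chi/2$ on $\mathcal T$. For the same reason the constrained subspace is complementary to the kernel of $\mathcal L$. On it, $\langle\eta,\mathcal L\eta\rangle\ge c\|\eta\|^2$ for some $c>0$.

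Let $\delta\mathbf N$ have components $N_\pm[\Psi]-N_\pm[\Phi]$, and let $\mathbf e=(-1,1)$. We define the angle, moment of inertia and momentum by

$$
\alpha=\theta_--\theta_+,\qquad I^{-1}=\mathbf e\cdot\chi^{-1}\mathbf e,\qquad \ell=-I\,\mathbf e\cdot\chi^{-1}\delta\mathbf N. \tag{11}
$$

Finally, split $\eta=\sum_ac_aZ_a+\eta_\perp$ with $\langle\Phi_\pm,\eta_\perp\rangle=0$. The quantity $E_\perp=\langle\eta_\perp,\mathcal L\eta_\perp\rangle\ge0$ is the energy in the remaining modes, such as sound.

### B. Equations of motion

**Theorem.** Fix admissible $(L,D,\nu)$ and $M>0$. There are $\epsilon_0,C>0$ such that the following holds for $0<|\epsilon|<\epsilon_0$. Every centered solution that starts within distance $M|\epsilon|^{1/2}$ of $\mathcal T$ has the form (10) for all $t$, with $\|\eta\|\le C|\epsilon|^{1/2}$ and

$$
\Big|\dot\alpha-\frac{\ell}{I}\Big|\le C|\epsilon|,\qquad \big|\dot\ell-2\epsilon\Gamma\sin2\alpha\big|\le C|\epsilon|^{3/2}. \tag{12}
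$$

The pendulum energy $\mathcal H=\ell^2/(2I)+\epsilon\Gamma\cos2\alpha$ satisfies, for all $t$,

$$
|\mathcal H(t)-\mathcal H(0)|\le C\epsilon^2|t|, \tag{13}
$$

$$
\mathcal H(t)\le\mathcal H(0)+E_\perp(0)+C|\epsilon|^{3/2}. \tag{14}
$$

*Proof.* We use the embedding of $H^1$ in $L^6$ to bound nonlinear terms.

*Size of the remainder.* In a fixed small neighborhood of $\mathcal T$,

$$
W_0[\Psi]-W_0[\Phi]=\langle\eta,\mathcal L\eta\rangle+O(\|\eta\|^3)\ge\tfrac c2\|\eta\|^2.
$$

The left side is initially $O(\epsilon)$. It remains so while the solution is in this neighborhood, because $W$ is conserved and $W-W_0=O(\epsilon)$. Hence $\|\eta\|=O(|\epsilon|^{1/2})$, and by continuity the solution never leaves the neighborhood. It also follows that

$$
\delta N_a=2\langle\Phi_a,\eta\rangle+O(\epsilon)=O(|\epsilon|^{1/2}). \tag{15}
$$

*Angle.* The phases are continuously differentiable, since $\Psi$ is $C^1$ in $H^{-1}$ and the constraints involve only the fixed functions $Z_a$. Inserting Eq. (10) into Eq. (2) gives

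$$
i\dot\eta-\dot\Theta(\Phi+\eta)=\mathcal L\eta+O(\epsilon),
$$

with the remainder measured in $L^2$. Pair this equation with $Z_a$. The first term vanishes by the constraint, and $\langle Z_a,\mathcal L\eta\rangle=\langle\Phi_a,\eta\rangle$. Therefore

$$
-\sum_b\big[\chi_{ab}+O(|\epsilon|^{1/2})\big]\dot\theta_b=\delta N_a+O(\epsilon).
$$

Thus $\dot{\boldsymbol\theta}=-\chi^{-1}\delta\mathbf N+O(\epsilon)$. Its scalar product with $\mathbf e$ is the first estimate in Eq. (12).

*Torque.* Equation (2) gives exactly

$$
\dot\ell=-\dot N_-=\dot N_+=-2\epsilon\,\mathrm{Im}\int(\psi_-^*\psi_+)^2.
$$

The integral equals $e^{-2i\alpha}\Gamma+O(\|\eta\|)$, because $\int w^2uv=0$. This is the second estimate in Eq. (12). Together with $\ell=O(|\epsilon|^{1/2})$, the two estimates give $\dot{\mathcal H}=O(\epsilon^2)$ and hence Eq. (13).

*Energy.* On $\mathcal T$ we have $s=2w(u\cos\alpha+v\sin\alpha)$, so

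$$
\frac\epsilon2\int s^2=\epsilon\int w^2(u^2+v^2)+\epsilon\Gamma\cos2\alpha+O(|\epsilon|^{3/2}).
$$

Equation (15) reads $\chi\mathbf c=\delta\mathbf N+O(\epsilon)$. Consequently

$$
\langle\eta,\mathcal L\eta\rangle=\tfrac12\delta\mathbf N\cdot\chi^{-1}\delta\mathbf N+E_\perp+O(|\epsilon|^{3/2}).
$$

The vectors $\mathbf e$ and $\chi(1,1)$ are orthogonal in the metric $\chi^{-1}$. Expanding $\delta\mathbf N$ in them gives

$$
\tfrac12\delta\mathbf N\cdot\chi^{-1}\delta\mathbf N=\frac{\ell^2}{2I}+\frac{(\delta N_++\delta N_-)^2}{2\sum_{ab}\chi_{ab}}.
$$

The last term is conserved. Hence $W=\text{const}+\mathcal H+E_\perp+O(|\epsilon|^{3/2})$ uniformly in time. Conservation of $W$ and $E_\perp\ge0$ yield Eq. (14). ∎

## IV. Dynamics of a centered vortex molecule

Assume $\Gamma\ne0$ and $|\epsilon|$ small. Let $\beta$ be the angle $\alpha$ measured from a minimum of $\epsilon\Gamma\cos2\alpha$.

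In the time $\tau=|\epsilon|^{1/2}t$, Eq. (12) is a pendulum system for $(\alpha,\ell/|\epsilon|^{1/2})$ with forcing $O(|\epsilon|^{1/2})$. By Gronwall's inequality, $\beta$ stays within $C|\epsilon|^{1/2}e^{C|\tau|}$ of a solution of

$$
\ddot\beta=-\frac{\omega^2}{2}\sin2\beta,\qquad \omega^2=\frac{4|\epsilon\Gamma|}{I}. \tag{16}
$$

At fixed $N$ we have $\delta\mathbf N=\mathbf e\,\delta N_-$, and so $-2\,\delta\nu=\delta\mu_--\delta\mu_+=\delta N_-/I$. In physical units the frequency is therefore

$$
(\hbar\omega)^2=\frac{4\,\big|(g-g_{12})\int w^2(u^2-v^2)\big|}{|(\partial N_-/\partial\nu)_N|}. \tag{17}
$$

The integral and the derivative are both properties of the static molecule at $g_{12}=g$.

The actual vortices follow this motion. Any fixed small annulus around a simple zero of Eq. (6) contains a circle on which $\eta$ is uniformly $O(|\epsilon|^{1/2})$. The exact solution has the same winding number on that circle.

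**Fixed points.** At fixed $\theta_\pm$, the implicit function theorem gives a unique small $\eta=O(\epsilon)$ that makes $W$ stationary under the constraints (10). It is a minimum in $\eta$. The reduced energy is $\text{const}+\epsilon\Gamma\cos2\alpha+O(\epsilon^2)$, and the remainder has the same order after two derivatives in $\alpha$.

Up to a global phase there are thus exactly four stationary centered solutions near $\mathcal T$. Two are minima and two are saddles, separated in energy by $2|\epsilon\Gamma|+O(\epsilon^2)$. This is the arrangement found in the model of Ref. [5].

**Rocking motion.** Fix $\delta>0$. If $\mathcal H(0)+E_\perp(0)\le(1-\delta)|\epsilon\Gamma|$, Eq. (14) prevents the molecule from ever reaching $\beta=\pm\pi/2$. For example, a molecule released from the state (6) at angle $\beta_0$ obeys

$$
\sin^2\beta(t)\le\sin^2\beta_0+C|\epsilon|^{1/2}\qquad\text{for all }t. \tag{18}
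$$

This bound includes all emission and reabsorption of sound. For $0<|\beta_0|<\pi/2$, Eq. (13) also keeps $\mathcal H$ away from its minimum for a time of order $1/|\epsilon|$. Applying the comparison with Eq. (16) period by period shows that the number of swings is at least of order $|\epsilon|^{-1/2}$.

**Rotation.** If $\mathcal H(0)\ge(1+\delta)|\epsilon\Gamma|$, Eq. (13) keeps $|\ell|$ above a constant times $|\epsilon|^{1/2}$ for a time of order $1/|\epsilon|$. The molecule then turns monotonically through at least of order $|\epsilon|^{-1/2}$ revolutions.

In Refs. [5, 6] the torque exerted by the walls depends only on $n_0$ and the vortex positions. The true barrier vanishes at $g_{12}=g$, although the molecule keeps a finite size. The stable axis lies across the channel for $\epsilon\Gamma>0$ and along it for $\epsilon\Gamma<0$, so it turns by $90^\circ$ as $g_{12}$ passes through $g$. For the parameters in part (c) of the Proposition and $g_{12}<g$, it lies across the channel, as in Ref. [5].

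## V. Weakly coupled molecule at any position

We return to physical units and an infinitely long channel, with $0<g_{12}<g$. For vortices at $(X_j,Y_j)$, write

$$
q=X_1-X_2,\quad p=Y_1-Y_2,\quad d^2=q^2+p^2,\quad Y=\tfrac12(Y_1+Y_2).
$$

We assume $\xi/\sqrt\epsilon\ll d\ll\min(\xi_J,\,D-2|Y|)$, with $D/\xi_J$ arbitrary. As in Ref. [5], the fields are taken to follow the vortices adiabatically. The energy $V(d)$ of the molecule on the infinite plane includes the core repulsion. We calculate what the walls add to it.

### A. Wall energy

Outside the cores the energy depends on $S=\arg\psi_1+\arg\psi_2$ and $\phi=\arg\psi_1-\arg\psi_2$ through [1]

$$
E=E_0\int\Big[\frac{|\nabla S|^2+|\nabla\phi|^2}{4}+\frac{1-\cos\phi}{2\xi_J^2}\Big],\qquad E_0=\frac{\hbar^2n_0}{m}. \tag{19}
$$

Both phases have zero normal derivative at the walls. The fields that decouple are $S$ and $\phi$, so images must be applied to these rather than to the individual components.

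The total phase is harmonic and carries two like vortices. With $k=\pi/D$, the Green function of the strip gives, up to constants,

$$
\begin{aligned}
\frac{E_S}{E_0}&=\frac\pi2\ln\Big[\cos kY_1\cos kY_2\,\frac{\cosh kq+\cos2kY}{\cosh kq-\cos kp}\Big]\\
&=-\pi\ln d+2\pi\ln\cos kY+\frac{\pi k^2}{8}\Big(\sec^2kY-\frac13\Big)(q^2-p^2)+O(d^4).
\end{aligned}\tag{20}
$$

The term $-\pi\ln d$ belongs to $V(d)$.

Next consider the relative phase, with $\mathbf r$ measured from the molecular center. On the plane, and for $d\ll r\ll\xi_J$, it is the dipole field $\mathbf P\cdot\mathbf r/r^2$ with $\mathbf P=(-p,q)$. For $r\gg d$ it is small and obeys $\nabla^2\phi=\phi/\xi_J^2$. Matching the two regions gives

$$
\phi_\infty=-\mathbf P\cdot\nabla K_0(r/\xi_J),
$$

where $K_n$ denotes a modified Bessel function.

The walls add the field $\phi_{\rm im}$ of image dipoles $(P_x,(-1)^jP_y)$ at heights $jD+(-1)^jY$, $j\ne0$. Their distances from the molecule are $R_j=|jD-2Y|$ for odd $j$ and $R_j=|j|D$ for even $j$.

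We expand Eq. (19) to second order in $\phi_{\rm im}$ and subtract the energy of $\phi_\infty$ outside the channel. Integration by parts leaves wall integrals with outward normal derivative $\partial_n$:

$$
\begin{aligned}
\frac{\Delta E_\phi}{E_0}&=\oint\big(\tfrac12\phi_{\rm im}\partial_n\phi_\infty+\tfrac14\phi_{\rm im}\partial_n\phi_{\rm im}+\tfrac14\phi_\infty\partial_n\phi_\infty\big)\\
&=\frac14\oint(\phi_{\rm im}\partial_n\phi_\infty-\phi_\infty\partial_n\phi_{\rm im})=-\frac\pi2\,\mathbf P\cdot\nabla\phi_{\rm im}(0).
\end{aligned}\tag{21}
$$

The second equality uses $\partial_n\phi_{\rm im}=-\partial_n\phi_\infty$. The third is Green's identity with $(\nabla^2-\xi_J^{-2})\phi_\infty=2\pi\mathbf P\cdot\nabla\delta(\mathbf r)$.

Put $z_j=R_j/\xi_J$ and $\sigma_j=(-1)^{j+1}$. Differentiating the image fields gives

$$
\mathbf P\cdot\nabla\phi_{\rm im}(0)=\sum_{j\ne0}\frac{p^2z_jK_1(z_j)+\sigma_jq^2\big[z_jK_1(z_j)+z_j^2K_0(z_j)\big]}{R_j^2}.
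$$

We also have $\sum_{\rm odd}R_j^{-2}=(k^2/4)\sec^2kY$ and $\sum_{\rm even}R_j^{-2}=k^2/12$. Adding Eqs. (20) and (21) then yields, with the wall terms kept to order $d^2$,

$$
E=V(d)+2\pi E_0\ln\cos kY+Aq^2-Bp^2, \tag{22}
$$

$$
A=\frac{\pi E_0}{2}\sum_{j\ne0}\sigma_j\frac{1-z_jK_1(z_j)-z_j^2K_0(z_j)}{R_j^2},\qquad
B=\frac{\pi E_0}{2}\sum_{j\ne0}\frac{\sigma_j+z_jK_1(z_j)}{R_j^2}.
$$

### B. Comparison with earlier models

The torque on the molecule is proportional to $A+B$. The ansatz of Ref. [5] corresponds to $A=0$ and $B=B_0\equiv\pi E_0\sum_{\rm odd}R_j^{-2}$. Using $z^2K_2=z^2K_0+2zK_1$, we find

$$
\mathcal R\equiv\frac{A+B}{B_0}=1-\frac{\sum_{\rm odd}z_j^2K_0(z_j)R_j^{-2}+\sum_{\rm even}\big[2-z_j^2K_2(z_j)\big]R_j^{-2}}{2\sum_{\rm odd}R_j^{-2}}. \tag{23}
$$

The Bessel functions obey $0<z^2K_2<2$ and $0<z^2K_0<\sqrt{\pi/2}\,z^{3/2}e^{-z}<0.52$. It follows that

$$
0.4<\mathcal R<1
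$$

for every $Y$ and $D/\xi_J$. In this regime the walls always favor the transverse orientation, and the ansatz of Ref. [5] always overestimates the torque.

That ansatz is recovered as $D/\xi_J\to0$. As $D/\xi_J\to\infty$, we obtain $\mathcal R=1-\frac13\cos^2kY$. Here both vortices feel the image flow of one common source, as they do for a small molecule in the model of Ref. [6].

The intermediate result need not lie between these limits. At $Y=0$, with $\lambda=D/\xi_J$,

$$
\mathcal R=\frac23-\frac{4\lambda^2}{\pi^2}\big[K_0(\lambda)-K_2(2\lambda)+K_0(3\lambda)-K_2(4\lambda)+\cdots\big]. \tag{24}
$$

The parameters of Ref. [5] have $\lambda\approx2.83$, which gives $\mathcal R\approx0.54$. The earlier models give $1$ and $2/3$. Since $d/\xi_J\approx0.4$ for those parameters, higher orders in $d$ may not be negligible there.

### C. Off-center motion

The energy does not depend on $X_1+X_2$, so $Y$ is conserved. At each $Y$ the point-vortex equations reduce to

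$$
\pi\hbar n_0\dot q=\partial_pE,\qquad \pi\hbar n_0\dot p=-\partial_qE.
$$

Fixed points with $d>0$ obey $q(V'/d+2A)=p(V'/d-2B)=0$. Because $A+B>0$, they all lie on the axes.

A longitudinal fixed point has $V'=-2Ad$ and is a saddle if $V''>-2A$. A transverse one has $V'=2Bd$ and is a minimum if $V''>2B$. Small oscillations about it have frequency

$$
\omega(Y)=\frac{\sqrt{2(A+B)(V''-2B)}}{\pi\hbar n_0}. \tag{25}
$$

For small molecules, this gives the dependence of the rocking motion on the center-of-mass position, which Ref. [5] left open.

## VI. Conclusions

Near $g_{12}=g$, the rotational pendulum motion of a centered vortex molecule follows rigorously from the coupled GPE. The restoring torque arises from the transfer of atom pairs between $\psi_+$ and $\psi_-$, and the inertia is the susceptibility to that transfer. At weak linear coupling, Eq. (22) gives the wall energy for all $D/\xi_J$ and off-center positions.

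The theorem concerns centered states in a channel of finite length. We have not estimated $\epsilon_0$, so we do not claim that it covers the particular parameters simulated in Ref. [5]. We have shown that $\Gamma$ is generically nonzero, but have fixed its sign only on the set in part (c) of the Proposition. Whether $\Gamma>0$ in every wide channel remains open, as does a rigorous treatment of the break-up of large molecules.

## Appendix A: Properties of the molecular profile

### 1. Wide channels

The stationary equations imply $\frac12\nabla^2\rho\ge(\rho-1)\rho$, so $\rho\le1$ by the maximum principle. Fix $\nu>0$. By elliptic estimates, any sequence $L,D\to\infty$ has a subsequence along which the triple converges locally in $C^2$ to a solution on the plane. The limit satisfies Eq. (4) for compactly supported test functions. So does any rotated copy of it.

Choose radial logarithmic cutoffs $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. Take two such limits or rotated copies, with densities $\rho$ and $\rho'$. Testing Eq. (4) for the first with $\zeta$ times the second gives

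$$
0\le\int|\nabla\zeta|^2\rho'+\int\zeta^2(\rho-\rho')\rho'.
$$

Adding the inequality with the roles exchanged yields $\int\zeta^2(\rho-\rho')^2\le2\int|\nabla\zeta|^2$. The limiting density is therefore unique and radial.

The same calculation gives $Q_+[\zeta(u+iv)]\to0$ and $Q_-[\zeta w]\to0$. An angular harmonic $F(r)e^{il\varphi}$ contributes at least $(l^2-1)\int|F|^2/r^2$ to $Q_+$, or $l^2\int|F|^2/r^2$ to $Q_-$. Only $|l|=1$ and $l=0$, respectively, can therefore occur. The parities and the radial symmetry of $\rho$ then give

$$
u+iv=f(r)e^{i\varphi},\qquad w=h(r),\qquad f,h\ge0.
$$

This is a filled vortex of the type studied in Ref. [13].

Let $\tilde\rho\le1$ be a local limit of translates of $\rho$ to infinity. A distant test function can be made odd by subtracting its inverted copy. Hence $-\nabla^2+\tilde\rho-1\ge0$ with no parity restriction. Testing with $\zeta$ forces $\tilde\rho=1$, so $\rho\to1$ at infinity. The bounded solution $h$ of $\nabla^2h=(\rho-1+2\nu)h$ then decays exponentially, and $f\to1$. These conditions determine $f$ and $h$ from $\rho$, so the whole family converges.

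If $h=0$, then $f$ is the unique scalar vortex profile $f_0$ [14]. In that case Eq. (4) requires $\nu\ge\nu_*$, where

$$
-2\nu_*=\inf\operatorname{spec}(-\nabla^2+f_0^2-1).
$$

Every attractive well binds in two dimensions, so $\nu_*>0$. For $\nu<\nu_*$ we thus have $f,h>0$ for $r>0$, and large channels are admissible.

The Wronskian $J=r(hf'-fh')$ vanishes at zero and at infinity, and obeys

$$
J'=rfh\,(r^{-2}-2\nu).
$$

It first rises and then falls, so $J>0$. Therefore $f/h$ increases from $0$ to $\infty$ with positive derivative, and equals one at a single radius $r_0$. Each equation $(f/h)e^{i\varphi}=\mp e^{i\alpha}$ has exactly one solution, which is nondegenerate and has winding number one. Local $C^1$ convergence proves part (a).

### 2. Nonvanishing torque

Fix $L,D$. The admissible $\nu$ form an open set, on which $\Gamma$ is analytic by Sec. III A. Let $\nu_1\ge0$ be the left endpoint of one of its component intervals. We show that $\Gamma(\nu_1)>0$.

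The parameter $\nu$ enters $W_0$ only through $2\nu\int w^2$. Comparing minimizers at two values of $\nu$ shows that $\int w^2$ is nonincreasing. Hence $w\ne0$ at $\nu_1$.

Put $b=\sqrt{v^2+w^2}$ on the quarter cell, so that $|\nabla b|^2\le|\nabla v|^2+|\nabla w|^2$. If $u$ vanished, the triple $(b(L-x,y),0,0)$ would satisfy the boundary conditions and have no greater energy. This contradicts uniqueness, so $u\ne0$.

If $\nu_1>0$, the endpoint is not admissible, which forces $v=0$. If $\nu_1=0$, the triple $(u,0,b)$ has no greater energy, and uniqueness again gives $v=0$. In both cases $\Gamma(\nu_1)=\int w^2u^2>0$. By continuity $\Gamma$ is not identically zero on the interval, and analyticity proves part (b).

### 3. Transverse molecules

Take $L=D$, and let $(u_0,v_0,0)$ be the minimizer for $\nu\ge1/2$, where $\mu_-\le0$ forces $w=0$. By Appendix A 1, $v_0\ne0$ for large $D$. Let $D_c$ be the infimum of widths with this property.

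A nonzero $v_0$ requires $(\pi/2L)^2+(2\pi/D)^2<1$. At $D_c$ we therefore have $(\pi/2L)^2+(\pi/D)^2<1$, so the minimizer is nonzero. Continuity gives $v_0=0$ there, and hence $u_0\ne0$.

We can thus choose $D$ near $D_c$ with $u_0,v_0\ne0$ and $\int w_0^2(u_0^2-v_0^2)>0$. Here $w_0$ is the normalized (even, even) ground state of $-\nabla^2+u_0^2+v_0^2$.

At $\nu=0$, the comparison with $(u,0,b)$ gives $v=0$. Since $v_0\ne0$, this requires $w\ne0$. Hence $\nu_c=\sup\{\nu:w\ne0\}$ is positive. As $\nu\uparrow\nu_c$, the triple tends uniformly to $(u_0,v_0,0)$ and the normalized $w$ tends to $w_0$. It follows that $\Gamma>0$ just below $\nu_c$.

The signs of $u_0$ and $v_0$ in the four quadrants show that $u_0+iv_0$ winds once on a small circle about the origin. For small $w$, both components in Eq. (6) do so too, for every $\alpha$. These properties persist under small changes of $L,D,\nu$, which proves part (c).
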